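\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.9cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Relative symplectic cohomology in complex projective spaces from constant orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dickstein and Ganor computed the relative symplectic cohomology, over the Novikov ring, of toric balls in $\CP^n$ and of their complements. We give a short proof of both results. Before completion, the invariant is the colimit of a zigzag of Floer cohomologies of Hamiltonians whose only $1$-periodic orbits are the $n+1$ toric fixed points. In each even degree the terms of this zigzag have rank one, so its maps can be read off from actions and indices. No moduli space of non-constant Floer trajectories has to be counted or shown to be empty.
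\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Varolg\"une\c s \cite{Var21} attached to every compact subset $K$ of a closed symplectic manifold $M$ a module $SH_M^*(K;\Lambda_{\geq0})$ over the Novikov ring, its \textbf{relative symplectic cohomology}. The part that survives over the Novikov field detects heaviness \cite{MSV}. The torsion holds quantitative information: it bounds displacement energy from below \cite{Var18}, and it obstructs certain Hamiltonian isotopies \cite{DGZ}.

This torsion has been determined in few cases. Disks in $S^2$ were treated in \cite{Var18}, and toric balls in $\CP^n$ and their complements by Dickstein and Ganor \cite{DG}. The proof in \cite{DG} finds the entire Floer complex of a convex radial Hamiltonian. It uses Morse--Bott theory with cascades, index computations in two trivializations, positivity of interior and asymptotic intersections with the toric divisors, a no-escape lemma, and a compactness argument that carries the conclusions over to regular data.

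The purpose of this paper is to prove the same results with none of these tools. From Floer theory we need only continuation maps, the energy identity, and the index of a linear rotation.

\subsection{Main results}

We first fix notation.
\begin{itemize}
\item \textbf{Novikov modules:} Let $\Lambda$ be the field of series $\sum c_iT^{\lambda_i}$ with $c_i\in\Q$, $\lambda_i\in\R$ and $\lambda_i\to+\infty$. The series all of whose exponents are $\geq r$, respectively $>r$, form $\Lambda_{\geq r}$, respectively $\Lambda_{>r}$. All modules are over the Novikov ring $\Lambda_{\geq0}$, a local ring with maximal ideal $\Lambda_{>0}$. We put $\Lambda_{(0,r]}=\Lambda_{>0}/\Lambda_{>r}$, so that $\Lambda_{(0,0]}=0$. The direct sum of countably many copies of $A$ is $A^\infty$, and the completion of $A$ is $\wh A=\varprojlim_r A/T^rA$.

\item \textbf{Toric balls:} Let $M=\CP^n$, with the Fubini--Study form $\omega$ for which a line has area $1$, and let $N=n+1$. For $z=[z_0:\cdots:z_n]$ put $\mu_i(z)=|z_i|^2/\sum_m|z_m|^2$ and $\mu=\mu_1+\cdots+\mu_n$. For $\Delta\in(0,1)$, the closed toric ball of capacity $\Delta$ is $B_\Delta=\{\mu\leq\Delta\}$. Then $M\setminus\Int B_\Delta=\{\mu\geq\Delta\}$.

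\item \textbf{Relative symplectic cohomology:} We abbreviate $SH^*_{\CP^n}(K;\Lambda_{\geq0})$ to $SH^*(K)$. It is graded by $\Z/2N\Z$. The definition is recalled in Section~\ref{ss:relSH}.
\end{itemize}

The next two statements are Theorems 1.1 and 1.5 of \cite{DG}.

\begin{thm}\label{thm:ball}
Let $n\geq1$ and $\Delta\in(0,1)$. Then $SH^*(B_\Delta)$ vanishes in odd degrees, and for $0\leq j\leq n$,
\[
SH^{2j}(B_\Delta)\cong
\begin{cases}
\Lambda_{(0,\Delta]}^\infty, & \Delta<\frac{n}{n+1},\\[2pt]
\Lambda_{>0}\oplus\Lambda_{(0,n(1-\Delta)]}^\infty, & \Delta\geq\frac{n}{n+1}.
\end{cases}
\]
\end{thm}

\begin{thm}\label{thm:complement}
Let $n\geq1$ and $\Delta\in(0,1)$. Then $SH^*(M\setminus\Int B_\Delta)$ vanishes in odd degrees, and for $0\leq j\leq n$,
\[
SH^{2j}(M\setminus\Int B_\Delta)\cong
\begin{cases}
\Lambda_{>0}\oplus\Lambda_{(0,\Delta]}^\infty, & \Delta\leq\frac{n-j}{n-j+1},\\[2pt]
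\Lambda_{(0,(n-j)(1-\Delta)]}\oplus\Lambda_{>0}\oplus\Lambda_{(0,\Delta]}^\infty, & \frac{n-j}{n-j+1}<\Delta\leq\frac{n}{n+1},\\[2pt]
\Lambda_{(0,(n-j)(1-\Delta)]}\oplus\Lambda_{(0,n(1-\Delta)]}^\infty, & \Delta>\frac{n}{n+1}.
\end{cases}
\]
\end{thm}

\begin{rem}
In \cite{DG} the cases of Theorem~\ref{thm:complement} are listed by the value of $\Delta$ first, and the degrees $0$ and $2n$ are written without the summand $\Lambda_{(0,(n-j)(1-\Delta)]}$. The two statements agree. For $j=n$ this summand is zero. For $j=0$ the second range is empty, and in the third range the summand is absorbed by the infinite sum.
\end{rem}

The same proof gives the relative symplectic cohomology of $\partial B_\Delta$ and the restriction maps; see Section~\ref{ss:further}.

\subsection{A brief review of the proof}

For integers $p,q$, consider the continuous function
\begin{equation}\label{eq:W}
W_{p,q}=\begin{cases}p\,(\mu-\Delta)&\text{on }\{\mu\leq\Delta\},\\ q\,(\mu-\Delta)&\text{on }\{\mu\geq\Delta\}.\end{cases}
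\end{equation}
It decreases with $p$ and increases with $q$. The ball corresponds to the limit of $W_{0,q}$ as $q\to+\infty$, and its complement to the limit of $W_{p,0}$ as $p\to-\infty$. Write $\cH(f)$ for the Floer cohomology of a continuous function $f$, defined by approximation from below. There are three steps.

\begin{description}
\item[Constant orbits.] The linear function $W_{k,k}$ and the concave function $W_{k+1,k}$ have slopes in $[k,k+1]$. They can therefore be approximated by Hamiltonians with slopes in $(k,k+1)$, which have only constant orbits. In degree $2j$ this gives $\cH^{2j}(W_{k,k})=\Lambda_{>-a_k}$, where $(a_k)$ is a sawtooth sequence: it rises $n$ times by $1-\Delta$, falls once by $\Delta$, and repeats.

\item[Pushouts.] For $p\leq k$, the maximum of $W_{p,k}$ and $W_{k+1,k+1}$ is $W_{p,k+1}$, and their minimum is $W_{k+1,k}$. Although the maximum creates non-constant orbits, the minimum does not. A Mayer--Vietoris sequence for Hamiltonians then exhibits the uncompleted cohomology of the ball as the colimit of
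\[
\cH(W_{0,0})\longleftarrow\cH(W_{1,0})\longrightarrow\cH(W_{1,1})\longleftarrow\cH(W_{2,1})\longrightarrow\cH(W_{2,2})\longleftarrow\cdots.
\]
The complement is obtained by continuing this zigzag to the left of $W_{0,0}$ instead.

\item[Algebra.] Each valley of the sawtooth contributes an interval module, whose length is the smaller of the two adjacent climbs. The rest of the colimit is $\Lambda_{>0}$ if the sawtooth is bounded above. Otherwise it is $\Lambda$, which completion kills. The drift of the sawtooth over one period is $n(1-\Delta)-\Delta$, and this accounts for the threshold $\frac n{n+1}$.
\end{description}

\subsection{Discussion}

The statements proved here are due to Dickstein and Ganor. Our final presentation by generators and relations matches the zigzag complex they found, and the elements $\epsilon_m$ in Lemma~\ref{lemma:zigzag} are, up to signs, those in their Schauder bases. None of their results is used. Jo and Kang \cite{JK} compute relative symplectic cohomology for circle bundles around more general divisors, using neck-stretching and positivity of intersections. They work with $T$ inverted, so the interval summands above do not appear in their answer.

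Several of our ingredients are known. Lemma~\ref{lemma:splice} is a case of Varolg\"une\c s's zero-energy principle \cite[Proposition 4.1.1]{Var21}; we include the short proof, which follows his. Lemma~\ref{lemma:completion} is a variant of the finite torsion argument of Groman and Varolg\"une\c s \cite[Section 6]{GV}. Hamiltonians that are linear in the moment map of a circle action, and so have only constant orbits, were used by Ritter \cite{Rit} and by Ritter and \v Zivanovi\'c \cite{RZ} to compute symplectic cohomology of open manifolds. The difference of action and index in Equation~\eqref{eq:a} is a relative of the mixed action--Maslov homomorphism in \cite{EP}. What we add is the decomposition of the convex functions $W_{p,q}$ into pieces of rank one, which makes the non-constant orbits unnecessary for the computation.

\paragraph*{Organization of the paper.} Section~\ref{s:floer} fixes conventions and proves the Mayer--Vietoris lemma. Sections~\ref{s:indices}, \ref{s:pushouts} and~\ref{s:algebra} carry out the three steps above. Section~\ref{s:proofs} deduces the main results.

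\section{Floer theory}\label{s:floer}

\subsection{Basic definitions and conventions}

Our conventions are those of \cite{DG}. In particular $\omega(X_H,\cdot)=dH$, and the flow of $\mu_i$ multiplies $z_i$ by $e^{-2\pi\sqrt{-1}\,t}$. For a nondegenerate Hamiltonian $H\colon S^1\times M\to\R$, let $\cP(H)$ be its finite set of $1$-periodic orbits; all of them are contractible. The Floer complex $CF^*(H)$ is the free $\Lambda_{\geq0}$-module on $\cP(H)$, and $HF^*(H)$ is its cohomology. The grading is the Conley--Zehnder index, normalized to equal the Morse index for $C^2$-small Morse functions. Thus a fixed point at which the linearized flow is $\bigoplus_m e^{-2\pi\sqrt{-1}\,w_mt}$, with all $w_m\notin\Z$, has index
\begin{equation}\label{eq:rotation}
-2\sum_m\lfloor w_m\rfloor
\end{equation}
in the constant trivialization.

Let $H\leq H'$, and let $H_s$ be a homotopy from $H$ to $H'$ with $\partial_sH_s\geq0$. The continuation map counts the index zero solutions of $\partial_su+J_s(\partial_tu-X_{H_s})=0$ that run from $x\in\cP(H)$ at $-\infty$ to $x'\in\cP(H')$ at $+\infty$. Each has weight $\pm T^{E(u)}$, where
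\begin{equation}\label{eq:energy}
E(u)=\int u^*\omega+\int_{S^1}H'(t,x')\,dt-\int_{S^1}H(t,x)\,dt=\int\Bigl(|\partial_su|^2+(\partial_sH_s)(t,u)\Bigr)\,ds\,dt .
\end{equation}
The differential is weighted in the same way. Since $M$ is monotone, all these counts are finite and can be defined by classical methods \cite{Flo,FHS,Sal}. We use the following standard facts; see also \cite[Sections 3 and 4.1]{Var21}.

\begin{enumerate}
\item[(F1)] The continuation maps of two monotone homotopies with the same ends, or of concatenations of such, are chain homotopic. The chain homotopy counts index $-1$ solutions for a family of monotone homotopies, with weights $\pm T^{E(u)}$. Hence we have maps $HF^*(H)\to HF^*(H')$ for $H\leq H'$, compatible with composition.
\item[(F2)] For a constant $c\geq0$ we have $HF^*(H+c)=HF^*(H)$, and the continuation map from $H$ to $H+c$ is multiplication by $T^c$.
\item[(F3)] Solutions with $\partial_su\not\equiv0$ are regular for generic $J_s$. If $H_s$ is independent of $s$ near the graph of $x\in\cP(H)$, then $u(s,t)=x(t)$ is a regular solution of index zero and energy zero.
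\end{enumerate}

\begin{lemma}\label{lemma:injective}
If $H\leq H'$ and $HF^*(H)$ is torsion-free, then $HF^*(H)\to HF^*(H')$ is injective.
\end{lemma}

\begin{proof}
Choose $c$ with $H'<H+c$. The composition $HF^*(H)\to HF^*(H')\to HF^*(H+c)$ is multiplication by $T^c$.
\end{proof}

\subsection{Relative symplectic cohomology}\label{ss:relSH}

For a continuous function $f\colon M\to\R$ and a compact set $K\subset M$, put
\[
\cH^*(f)=\varinjlim_{H<f}HF^*(H),\qquad \cH^*(K)=\varinjlim_{H|_{S^1\times K}<0}HF^*(H),
\]
where $H$ runs over nondegenerate Hamiltonians. An inequality $f\leq f'$ induces a map $\cH^*(f)\to\cH^*(f')$. We call a nondegenerate $H$ an \textbf{$\ve$-approximation} of $f$ if $f-2\ve<H<f-\ve$. Any choice of $\ve$-approximations for $\ve=\frac12,\frac14,\frac18,\ldots$ is an increasing cofinal sequence for $\cH^*(f)$.

Let $C$ be the telescope of the complexes $CF^*(H_\nu)$, for an increasing sequence $(H_\nu)$ that is cofinal among the Hamiltonians negative on $K$. It is a complex of free modules with $H^*(C)=\cH^*(K)$. By definition \cite{Var21},
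\[
SH^*(K)=H^*(\wh C),
\]
where the completion is taken degree by degree.

\subsection{A Mayer--Vietoris sequence for Hamiltonians}

Put $\Sigma=\{\mu=\Delta\}$, $M_-=\{\mu<\Delta\}$ and $M_+=\{\mu>\Delta\}$.

\begin{lemma}\label{lemma:splice}
Let $P\leq Q$ be nondegenerate Hamiltonians that agree near $\Sigma$ and have no common $1$-periodic orbit. Assume that $\Sigma$ is invariant under the flow of $P$ and contains no $1$-periodic orbit, and that $HF^*(P)$ is torsion-free. Define
\[
F=\begin{cases}Q&\text{on }M_-\cup\Sigma,\\ P&\text{on }M_+,\end{cases}\qquad
G=\begin{cases}P&\text{on }M_-\cup\Sigma,\\ Q&\text{on }M_+.\end{cases}
\]
Then $F$ and $G$ are nondegenerate, and the sequence
\[
0\longrightarrow HF^*(P)\xrightarrow{\ \iota\ }HF^*(F)\oplus HF^*(G)\xrightarrow{\ \pi\ }HF^*(Q)\longrightarrow0
\]
is exact. Here $\iota$ is the pair of continuation maps and $\pi$ is their difference.
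\end{lemma}

\begin{proof}
All four flows preserve $\Sigma$, so each orbit lies in $M_-$ or in $M_+$. Writing $\cP_\pm$ for the orbits in $M_\pm$, we have
\begin{equation}\label{eq:orbits}
\cP(F)=\cP_-(Q)\sqcup\cP_+(P),\qquad \cP(G)=\cP_-(P)\sqcup\cP_+(Q).
\end{equation}
In particular $F$ and $G$ are nondegenerate.

Define $\iota$ and $\pi$ on the chain level by linear homotopies. By (F1) there is a map $h\colon CF^*(P)\to CF^{*-1}(Q)$ with $\pi\iota=dh+hd$. An $s$-independent solution is a common orbit of the two ends of a homotopy. So there are none in the definition of $h$. For the four continuation maps, Equation~\eqref{eq:orbits} shows that a common orbit lies on the side of $\Sigma$ where the two ends coincide. By (F3), all the solutions involved are therefore regular for generic almost complex structures.

Consider the complex
\[
Y=CF^{*+2}(P)\oplus\bigl(CF^{*+1}(F)\oplus CF^{*+1}(G)\bigr)\oplus CF^*(Q)
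\]
with differential $D(x,y,z)=(dx,\ \iota x-dy,\ \pi y-hx+dz)$, and reduce it modulo $\Lambda_{>0}$. By Equation~\eqref{eq:energy}, only $s$-independent solutions survive. Hence $d$ and $h$ become zero, and each continuation map sends a common orbit to $\pm$ itself and every other orbit to zero. Equation~\eqref{eq:orbits} gives $\cP(F)\sqcup\cP(G)=\cP(P)\sqcup\cP(Q)$. Up to signs, $\iota$ becomes the inclusion of the span of $\cP(P)$, and $\pi$ becomes the projection onto the span of $\cP(Q)$. Thus $Y/\Lambda_{>0}Y$ is an acyclic complex of $\Q$-vector spaces.

Lift a contracting homotopy of this complex to a map $\sigma$ of the finitely generated free module $Y$. The null-homotopic chain map $D\sigma+\sigma D$ is the identity modulo $\Lambda_{>0}$, so it is invertible. Therefore $Y$ is acyclic. This says that $(x,y)\mapsto\pi y-hx$ is a quasi-isomorphism from the cone of $\iota$ to $CF^*(Q)$, and we obtain a long exact sequence
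\[
\cdots\to HF^*(P)\xrightarrow{\iota}HF^*(F)\oplus HF^*(G)\xrightarrow{\pi}HF^*(Q)\to HF^{*+1}(P)\to\cdots.
\]
By Lemma~\ref{lemma:injective}, $\iota$ is injective in every degree, which finishes the proof.
\end{proof}

\section{Indices and actions of constant orbits}\label{s:indices}

From now on we fix $j\in\{0,\ldots,n\}$. For $k\in\Z$, let $i_k\in\{0,\ldots,n\}$ be the residue of $j-k$ modulo $N$, and put
\[
a_k=k\Bigl(\frac nN-\Delta\Bigr)-\frac{i_k}{N},\qquad I_k=\Lambda_{>-a_k}\subset\Lambda .
\]
When $k$ increases by one, $i_k$ drops by one, except that it jumps from $0$ to $n$. Hence
\begin{equation}\label{eq:sawtooth}
a_{k+1}-a_k=\begin{cases}1-\Delta,&k\not\equiv j\pmod N,\\ -\Delta,&k\equiv j\pmod N.\end{cases}
\end{equation}
This section is devoted to the following proposition.

\begin{prop}\label{prop:rank one}
For every $k\in\Z$, the modules $\cH^*(W_{k,k})$ and $\cH^*(W_{k+1,k})$ vanish in odd degrees. There are isomorphisms
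\[
\cH^{2j}(W_{k,k})\cong I_k,\qquad \cH^{2j}(W_{k+1,k})\cong I_k\cap I_{k+1},
\]
under which the maps $\cH^{2j}(W_{k,k})\leftarrow\cH^{2j}(W_{k+1,k})\to\cH^{2j}(W_{k+1,k+1})$ are the inclusions.
\end{prop}

\subsection{Elementary Hamiltonians}

\begin{defin}
An \textbf{elementary Hamiltonian of level $k\in\Z$} is a function
\[
P=\phi\circ\mu+\delta\sum_{i=1}^n i\,\mu_i,
\]
where $\delta>0$, the function $\phi\colon[0,1]\to\R$ is smooth, and $k<\phi'(r)+i\delta<k+1$ for all $r\in[0,1]$ and $1\leq i\leq n$.
\end{defin}

Let $e_0,\ldots,e_n\in M$ be the coordinate points. Note that $\mu(e_0)=0$, and $\mu(e_i)=1$ for $i\geq1$.

\begin{lemma}\label{lemma:indices}
An elementary Hamiltonian $P$ of level $k$ is nondegenerate, and its only $1$-periodic orbits are the points $e_0,\ldots,e_n$. Their indices in the constant trivialization are
\[
d_0=-2nk,\qquad d_i=2(k+i)\quad(1\leq i\leq n).
\]
Consequently $HF^*(P)$ vanishes in odd degrees, and $HF^{2j}(P)$ is free of rank one, generated by $e_{i_k}$.
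\end{lemma}

\begin{proof}
The flow of $P$ preserves $\mu$ and multiplies $z_i$ by $e^{-2\pi\sqrt{-1}\,w_it}$, where $w_0=0$ and $w_i=\phi'(\mu)+i\delta$ for $i\geq1$. We have $k<w_1<\cdots<w_n<k+1$, so the $w_i$ are distinct modulo $1$. Hence a fixed point of the time-one map has just one nonzero coordinate. In the affine chart centered at $e_i$, the linearized flow is a rotation with weights $w_m-w_i\notin\Z$, $m\neq i$. Equation~\eqref{eq:rotation} gives $d_0=-2nk$, and $d_i=2(k+1)+2(i-1)$ for $i\geq1$. Since $-n\equiv1\pmod N$, we have $d_i\equiv2(k+i)\pmod{2N}$ for all $i$. All the indices are even, so the differential vanishes.
\end{proof}

For $P$ elementary of level $k$, define
\begin{equation}\label{eq:a}
a(P)=P(e_{i_k})-\frac{d_{i_k}}{2N}.
\end{equation}

\begin{lemma}\label{lemma:embedding}
There are embeddings $HF^{2j}(P)\hookrightarrow\Lambda$, one for each elementary Hamiltonian $P$, which commute with continuation maps and have images $\Lambda_{\geq-a(P)}$.
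\end{lemma}

\begin{proof}
Let $P<P'$ be elementary, of arbitrary levels. Let $e,e'$ be their generators in degree $2j$, with indices $d,d'$. A solution $u$ from $e$ to $e'$ closes up to a sphere, of some degree $m$. Its index is $d'-d+2Nm$, and its energy is $m+P'(e')-P(e)$. If the index is zero, the energy is therefore $a(P')-a(P)$. So the continuation map has the form
\[
e\longmapsto \kappa\,T^{a(P')-a(P)}e',\qquad\kappa\in\Q,
\]
and $\kappa\neq0$ by Lemma~\ref{lemma:injective}.

Now fix an elementary Hamiltonian $P_0$. Given $P$, choose $c>0$ with $P<P_0+c$. Compose the continuation map $HF^{2j}(P)\to HF^{2j}(P_0+c)$ with the map to $\Lambda$ that sends the generator to $T^{-a(P_0)-c}$. By (F1) and (F2), the result is independent of $c$ and commutes with continuation maps. It sends $e$ to a nonzero rational multiple of $T^{-a(P)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rank one}}\label{ss:approx}

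Let $W$ be $W_{k,k}$ or $W_{k+1,k}$. As a function of $\mu$ it has slopes in $[k,k+1]$. Move the slopes slightly into $(k,k+1)$, round the corner, add $\delta\sum i\mu_i$ with $\delta$ small, and subtract $3\ve/2$. This shows that, for every $\ve>0$, the function $W$ has an $\ve$-approximation $P_\ve$ which is elementary of level $k$.

By Lemma~\ref{lemma:indices}, $\cH^*(W)$ vanishes in odd degrees. As $\ve\to0$, the numbers $a(P_\ve)$ tend from strictly below to $b=W(e_{i_k})-d_{i_k}/2N$. Lemma~\ref{lemma:embedding} thus gives
\[
\cH^{2j}(W)=\bigcup_\ve\Lambda_{\geq-a(P_\ve)}=\Lambda_{>-b},
\]
and it shows that the maps between these modules are inclusions. It remains to find $b$.

Let $W=W_{k,k}$. If $i_k=0$ then $b=-k\Delta+nk/N$. If $i_k\geq1$ then $b=k(1-\Delta)-(k+i_k)/N$. In both cases $b=a_k$.

The function $W_{k+1,k}$ agrees with $W_{k,k}$ at $e_1,\ldots,e_n$, and is smaller by $\Delta$ at $e_0$. So for $W=W_{k+1,k}$ we get $b=a_k-\Delta$ if $k\equiv j\pmod N$, and $b=a_k$ otherwise. By Equation~\eqref{eq:sawtooth}, this is $\min(a_k,a_{k+1})$. \qed

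\section{Computations of Floer cohomology}\label{s:pushouts}

We associate to the sets $K=B_\Delta$, $M\setminus\Int B_\Delta$ and $\partial B_\Delta$ the intervals of integers $S=\Z_{\geq0}$, $\Z_{\leq0}$ and $\Z$, respectively. For any interval of integers $S$, let $I_S$ be the quotient of $\bigoplus_{k\in S}I_k$ in which the copies of $I_k\cap I_{k+1}$ in the summands $I_k$ and $I_{k+1}$ are identified, whenever $k,k+1\in S$.

\begin{thm}\label{thm:uncompleted}
For each of these three sets $K$, the module $\cH^*(K)$ vanishes in odd degrees, and the maps $I_k=\cH^{2j}(W_{k,k})\to\cH^{2j}(K)$, $k\in S$, induce an isomorphism $I_S\cong\cH^{2j}(K)$.
\end{thm}

The proof adds one slope at a time, by means of the next proposition.

\begin{prop}\label{prop:pushout}
For all integers $p\leq k$, the following sequence is exact, where the first map is the pair of continuation maps and the second is their difference:
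\[
0\longrightarrow\cH^*(W_{k+1,k})\longrightarrow\cH^*(W_{p,k})\oplus\cH^*(W_{k+1,k+1})\longrightarrow\cH^*(W_{p,k+1})\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Fix $\ve>0$, and let $P$ be an elementary $\ve$-approximation of $W_{k+1,k}$, as in Section~\ref{ss:approx}. Its flow preserves $\mu$, its orbits are the points $e_i\notin\Sigma$, and $HF^*(P)$ is free.

The difference $W_{p,k+1}-W_{k+1,k}$ is a continuous nonnegative function of $\mu$ that vanishes on $\Sigma$. Approximate it uniformly by $\rho\circ\mu$, where $\rho\geq0$ is smooth and its zero set is a small interval $[\Delta-\eta,\Delta+\eta]\subset(0,1)$, $\eta>0$. If the approximation is close enough, then
\[
W_{p,k+1}-2\ve<P+\rho\circ\mu<W_{p,k+1}-\ve .
\]
On the closed shell $\{\rho\circ\mu=0\}$, the flow of $P+\rho\circ\mu$ is that of $P$; it preserves the shell and has no $1$-periodic orbit there. Hence the $1$-periodic orbits of $P+\rho\circ\mu$ fill a compact subset of the open set $U=\{\rho\circ\mu>0\}$. A generic small perturbation with compact support in $S^1\times U$ gives a nondegenerate Hamiltonian $Q$ for which none of the points $e_i$ is a constant orbit. For a small enough perturbation, $Q\geq P$ and $Q$ is an $\ve$-approximation of $W_{p,k+1}$.

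The pair $P\leq Q$ satisfies the assumptions of Lemma~\ref{lemma:splice}. By Equation~\eqref{eq:W}, the resulting Hamiltonians $F$ and $G$ are $\ve$-approximations of $W_{p,k}$ and $W_{k+1,k+1}$, respectively. Do this for $\ve=\frac12,\frac14,\ldots$. By (F1), the short exact sequences of Lemma~\ref{lemma:splice} form a direct system. Its limit is exact, and is the sequence in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncompleted}]
We claim that for $p\leq q$ the module $\cH^*(W_{p,q})$ vanishes in odd degrees, and that the inequalities $W_{k,k}\leq W_{p,q}$, $p\leq k\leq q$, induce an isomorphism $I_{[p,q]}\cong\cH^{2j}(W_{p,q})$. For $q=p$ this is Proposition~\ref{prop:rank one}. Suppose that it holds for $q=k$. By Propositions~\ref{prop:rank one} and~\ref{prop:pushout}, $\cH^*(W_{p,k+1})$ vanishes in odd degrees, and in degree $2j$ it is the pushout of
\[
I_{[p,k]}\longleftarrow I_k\cap I_{k+1}\longrightarrow I_{k+1}.
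\]
The left arrow factors through the inclusion into $I_k$, because $W_{k+1,k}\leq W_{k,k}\leq W_{p,k}$. So the pushout is $I_{[p,k+1]}$, and the claim follows by induction.

By compactness, a Hamiltonian is negative on $K$ if and only if it is smaller than $W_{p,q}$ for some finite interval $[p,q]\subset S$ containing $0$. Hence $\cH^*(K)$ is the direct limit of the modules $\cH^*(W_{p,q})$ over these intervals. The direct limit of the modules $I_{[p,q]}$ is $I_S$.
\end{proof}

\section{Algebra}\label{s:algebra}

\subsection{Completion}

\begin{lemma}\label{lemma:completion}
Let $C$ be a $\Z/2N\Z$-graded complex of torsion-free modules. Suppose that $H^*(C)$ vanishes in odd degrees and that its torsion submodule is killed by $T^b$ for some $b$. Then the natural map $H^*(\wh C)\to\wh{H^*(C)}$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $A^q=H^q(C)$. The exact sequence $0\to C\xrightarrow{T^r}C\to C/T^rC\to0$ gives, for even $q$,
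\[
H^q(C/T^rC)=A^q/T^rA^q,\qquad H^{q-1}(C/T^rC)=\ker\bigl(T^r\colon A^q\to A^q\bigr).
\]
Consider these as inverse systems in $r$. In the first, the maps are surjective, so $\varprojlim^1$ vanishes. In the second, the map from $r'$ to $r$ is multiplication by $T^{r'-r}$, which is zero once $r'\geq r+b$; so both $\varprojlim$ and $\varprojlim^1$ vanish. The lemma follows from the Milnor exact sequence \cite[Theorem 3.5.8]{Wei}, which holds for every $q$ and every tower of complexes with surjective maps:
\[
0\to\varprojlim{}^1\,H^{q-1}(C/T^rC)\to H^q(\wh C)\to\varprojlim H^q(C/T^rC)\to0.\qedhere
\]
\end{proof}

\subsection{Zigzag modules}

Let $\alpha,\beta>0$ and $0\leq\gamma\leq\alpha$. Put $\alpha_0=\gamma$, and $\alpha_m=\alpha$ for $m\geq1$. Define
\[
Z(\gamma,\alpha,\beta)=\bigoplus_{m\geq0}\Lambda_{>0}\,g_m\ \Big/\ \sum_{m\geq0}\Lambda_{>0}\bigl(T^{\alpha_m}g_m-T^\beta g_{m+1}\bigr).
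\]

\begin{lemma}\label{lemma:zigzag}
The torsion submodule of $Z=Z(\gamma,\alpha,\beta)$ is killed by $T^\beta$, and
\[
\wh Z\cong\begin{cases}
\Lambda_{(0,\gamma]}\oplus\Lambda_{(0,\alpha]}^\infty,&\alpha<\beta,\\[2pt]
\Lambda_{(0,\min(\gamma,\beta)]}\oplus\Lambda_{>0}\oplus\Lambda_{(0,\beta]}^\infty,&\alpha\geq\beta.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $\ell_m=\min(\alpha_m,\beta)$ and $\epsilon_m=T^{\alpha_m-\ell_m}g_m-T^{\beta-\ell_m}g_{m+1}$. The $\epsilon_m$ are linearly independent, and the submodule of relations is $\bigoplus_m\Lambda_{>\ell_m}\epsilon_m$. Hence $Z$ contains
\[
L=\bigoplus_{m\geq0}\Lambda_{(0,\ell_m]}\,\epsilon_m,
\]
which is killed by $T^\beta$.

Suppose that $\alpha\geq\beta$, and let $t\in\{0,1\}$ be the first index with $\alpha_t\geq\beta$. For $m\geq t$ the coefficient of $g_{m+1}$ in $\epsilon_m$ is $-1$, and for $m<t$ the coefficient of $g_m$ in $\epsilon_m$ is $1$. Therefore $g_t,\epsilon_0,\epsilon_1,\ldots$ is a basis of $\bigoplus_m\Lambda_{\geq0}\,g_m$, and $Z=\Lambda_{>0}\,g_t\oplus L$. Both summands are complete.

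Suppose that $\alpha<\beta$. Then $\epsilon_m=g_m-T^{\beta-\alpha_m}g_{m+1}$, so $Z/L$ is the direct limit of
\[
\Lambda_{>0}\xrightarrow{T^{\beta-\alpha_0}}\Lambda_{>0}\xrightarrow{T^{\beta-\alpha_1}}\Lambda_{>0}\longrightarrow\cdots,
\]
which is $\Lambda$. In particular, $L$ is the torsion submodule. As $T^r$ acts invertibly on $\Lambda$, the snake lemma shows that $L=L/T^rL\to Z/T^rZ$ is an isomorphism for every $r\geq\beta$. Thus $\wh Z=L$.
\end{proof}

\section{Computations of relative symplectic cohomology}\label{s:proofs}

Write $y_k$ for the element $T^{-a_k}$ in the $k$-th copy of $\Lambda$, so that $I_k=\Lambda_{>0}\,y_k$. By Equation~\eqref{eq:sawtooth}, the relations that define $I_S$ are the following, for $k,k+1\in S$ and $\lambda\in\Lambda_{>0}$:
\begin{align}
\lambda\,y_k&=T^{1-\Delta}\lambda\,y_{k+1}&&\text{if }k\not\equiv j\pmod N,\label{eq:up}\\
\lambda\,y_{k+1}&=T^{\Delta}\lambda\,y_k&&\text{if }k\equiv j\pmod N.\label{eq:down}
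\end{align}
Each relation \eqref{eq:up} eliminates the summand $I_k$. After these eliminations, a relation \eqref{eq:down} with $k+N\in S$ reads
\begin{equation}\label{eq:peaks}
T^{n(1-\Delta)}\lambda\,y_{k+N}=T^\Delta\lambda\,y_k .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ball}}

Here $S=\Z_{\geq0}$. The generators that remain are $g_m=y_{j+mN}$ for $m\geq0$, and the relations are those of Equation~\eqref{eq:peaks}. So Theorem~\ref{thm:uncompleted} gives
\[
\cH^{2j}(B_\Delta)\cong Z\bigl(\Delta,\ \Delta,\ n(1-\Delta)\bigr),
\]
and $\cH^*(B_\Delta)$ vanishes in odd degrees. Its torsion is bounded by Lemma~\ref{lemma:zigzag}. By Lemma~\ref{lemma:completion}, $SH^*(B_\Delta)$ is the completion of $\cH^*(B_\Delta)$. The theorem now follows from Lemma~\ref{lemma:zigzag}, since $\Delta<n(1-\Delta)$ exactly when $\Delta<\frac n{n+1}$. \qed

\subsection{Proof of Theorem~\ref{thm:complement}}

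Here $S=\Z_{\leq0}$. The generators that remain are $g_0=y_0$ and $g_m=y_{j-mN}$ for $m\geq1$. The relation \eqref{eq:down} for $k=j-N$ says that $\lambda y_{j-n}=T^\Delta\lambda g_1$. Applying \eqref{eq:up} for $k=j-n,\ldots,-1$ turns it into
\[
T^{(n-j)(1-\Delta)}\lambda\,g_0=T^\Delta\lambda\,g_1 .
\]
The other relations come from Equation~\eqref{eq:peaks}: they are $T^{n(1-\Delta)}\lambda g_m=T^\Delta\lambda g_{m+1}$ for $m\geq1$. Hence
\[
\cH^{2j}(M\setminus\Int B_\Delta)\cong Z\bigl((n-j)(1-\Delta),\ n(1-\Delta),\ \Delta\bigr).
\]
As before, the odd degrees vanish and Lemma~\ref{lemma:completion} applies. In Lemma~\ref{lemma:zigzag} we have $\alpha<\beta$ exactly when $\Delta>\frac n{n+1}$, which gives the third case of the theorem. Otherwise, $\gamma\geq\beta$ exactly when $\Delta\leq\frac{n-j}{n-j+1}$, and then the first summand is absorbed by $\Lambda_{(0,\Delta]}^\infty$. This gives the first two cases. \qed

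\subsection{Boundaries of balls and restriction maps}\label{ss:further}

We close with two by-products. The first is \cite[Theorem 1.15]{DG}.

\begin{prop}
The module $SH^*(\partial B_\Delta)$ vanishes in odd degrees. Put $\ell=\min(\Delta,n(1-\Delta))$. Then $SH^{2j}(\partial B_\Delta)$ is $\Lambda_{(0,\ell]}^\infty$ if $\Delta\neq\frac n{n+1}$, and $\Lambda_{>0}\oplus\Lambda_{(0,\ell]}^\infty$ if $\Delta=\frac n{n+1}$.
\end{prop}

\begin{proof}
For $S=\Z$ we get generators $g_m=y_{j+mN}$, $m\in\Z$, with the relations \eqref{eq:peaks}. Define $\epsilon_m$ and $L\cong\Lambda_{(0,\ell]}^\infty$ as in the proof of Lemma~\ref{lemma:zigzag}. If $\Delta=n(1-\Delta)$, then $g_0$ and the $\epsilon_m$ form a basis, so $I_\Z=\Lambda_{>0}\oplus L$. Otherwise $I_\Z/L$ is a direct limit, over $m\to+\infty$ or over $m\to-\infty$, of multiplications by $T^{|\Delta-n(1-\Delta)|}$. It is then $\Lambda$, and the completion of $I_\Z$ is $L$. Lemma~\ref{lemma:completion} concludes the proof.
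\end{proof}

The second describes restriction maps in terms of the generators above; compare \cite[Theorem 1.7 and Propositions 1.8, 1.9]{DG}. Note that $\cH^{2j}(M)=\cH^{2j}(W_{0,0})=\Lambda_{>0}\,y_0$. Primes refer to the objects defined with $\Delta'$ in place of $\Delta$.

\begin{prop}
In degree $2j$, the following hold.
\begin{itemize}
\item For $\Delta'\leq\Delta$, the restriction from $B_\Delta$ to $B_{\Delta'}$ is the completion of the map $\lambda g_m\mapsto T^{(j+mN)(\Delta-\Delta')}\lambda g'_m$.
\item The restriction from $M$ to $B_\Delta$ is the completion of $\lambda y_0\mapsto T^{j(1-\Delta)}\lambda g_0$.
\item The restriction from $M$ to $M\setminus\Int B_\Delta$ is the completion of $\lambda y_0\mapsto\lambda g_0$.
\end{itemize}
\end{prop}

\begin{proof}
For $K'\subset K$, the restriction map is induced by the completion of a map of telescopes, whose effect on cohomology is the natural map $\cH^*(K)\to\cH^*(K')$ \cite[Lemma 2.2.2]{Var21}. The isomorphism of Lemma~\ref{lemma:completion} is natural, so restriction is the completion of this map. For $k\geq0$ we have $W_{k,k}\leq W'_{k,k}$. The embeddings of Lemma~\ref{lemma:embedding} do not depend on $\Delta$, so the induced map is the inclusion $I_k\subset I'_k$. Since $a'_k-a_k=k(\Delta-\Delta')$, it sends $\lambda y_k$ to $T^{k(\Delta-\Delta')}\lambda y'_k$. This proves the first item. The other two express $\lambda y_0$ in terms of $g_0$, using Equation~\eqref{eq:up}.
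\end{proof}

\begin{thebibliography}{MSV24}

\bibitem[DG26]{DG} Dickstein, Adi, and Ganor, Yaniv, {\it Relative symplectic cohomology in complex projective spaces,} arXiv:2606.17370 (2026).

\bibitem[DGZ26]{DGZ} Dickstein, Adi, Ganor, Yaniv, and Zapolsky, Frol, {\it Symplectophagy,} arXiv:2610.24862 (2026).

\bibitem[EP09]{EP} Entov, Michael, and Polterovich, Leonid, {\it Rigid subsets of symplectic manifolds,} Compositio Mathematica, {\bf 145(3)}: 773--826 (2009).

\bibitem[Flo89]{Flo} Floer, Andreas, {\it Symplectic fixed points and holomorphic spheres,} Communications in Mathematical Physics, {\bf 120(4)}: 575--611 (1989).

\bibitem[FHS95]{FHS} Floer, Andreas, Hofer, Helmut, and Salamon, Dietmar, {\it Transversality in elliptic Morse theory for the symplectic action,} Duke Mathematical Journal, {\bf 80(1)}: 251--292 (1995).

\bibitem[GV23]{GV} Groman, Yoel, and Varolg\"une\c s, Umut, {\it Locality of relative symplectic cohomology for complete embeddings,} Compositio Mathematica, {\bf 159(12)}: 2551--2637 (2023).

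\bibitem[JK26]{JK} Jo, Hong-kwon, and Kang, Jungsoo, {\it Biran decomposition and relative symplectic cohomology,} arXiv:2610.01334 (2026).

\bibitem[MSV24]{MSV} Mak, Cheuk Yu, Sun, Yuhan, and Varolg\"une\c s, Umut, {\it A characterization of heaviness in terms of relative symplectic cohomology,} Journal of Topology, {\bf 17(1)}: e12327 (2024).

\bibitem[Rit14]{Rit} Ritter, Alexander F., {\it Floer theory for negative line bundles via Gromov--Witten invariants,} Advances in Mathematics, {\bf 262}: 1035--1106 (2014).

\bibitem[R\v Z23]{RZ} Ritter, Alexander F., and \v Zivanovi\'c, Filip, {\it Filtrations on quantum cohomology from the Floer theory of $\C^*$-actions,} arXiv:2304.13026 (2023).

\bibitem[Sal99]{Sal} Salamon, Dietmar, {\it Lectures on Floer homology,} Symplectic geometry and topology (Park City, UT, 1997), {\bf 7}: 143--229 (1999).

\bibitem[Var18]{Var18} Varolg\"une\c s, Umut, {\it Mayer--Vietoris property for relative symplectic cohomology,} PhD thesis, Massachusetts Institute of Technology (2018).

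\bibitem[Var21]{Var21} Varolg\"une\c s, Umut, {\it Mayer--Vietoris property for relative symplectic cohomology,} Geometry \& Topology, {\bf 25(2)}: 547--642 (2021).

\bibitem[Wei94]{Wei} Weibel, Charles A., {\it An introduction to homological algebra,} Cambridge University Press (1994).

\end{thebibliography}

\end{document}
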